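# Computing the dimension of intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Pi_1,\ldots,\Pi_n$ be orthogonal projectors, not necessarily commuting, on a tensor product of finite-dimensional Hilbert spaces. Suppose that each has relative rank at most $p$ and shares a tensor factor with at most $\Delta$ others, and that no partial sum of the projectors has an eigenvalue in $(0,\gamma)$. We prove counting and sampling versions of the quantum Lovász Local Lemma. If $p\le \bigl(128(\Delta^2+1)\bigr)^{-1/\gamma}$ and $\Delta$ is fixed, then the dimension of $\bigcap_i\ker\Pi_i$ can be computed within relative error $\epsilon$ in deterministic polynomial time from the dimensions of $k$-wise intersections with $k=O(\Delta^2\ln(n/\epsilon))$, and the uniform state on the intersection can be prepared in quantum polynomial time. For commuting projectors $\gamma=1$, and the condition is optimal up to the constant. On lattices, a bound polynomial in $\gamma$ suffices. The gap cannot be left out of the condition: for every $p>0$, approximating the dimension is NP-hard with $\Delta=4$ and $\gamma=(p/11)^4$.

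## 1. Introduction and main results

**(1.1) The setup.** Let $\mathcal H=\mathcal H_1\otimes\cdots\otimes\mathcal H_m$ be a product of finite-dimensional complex Hilbert spaces, and let $\tau(X)=\operatorname{tr}X/\dim\mathcal H$ be the normalized trace. Let $\Pi_1,\ldots,\Pi_n$, $n\ge2$, be orthogonal projectors on $\mathcal H$, where $\Pi_i$ acts on the factors indexed by a set $J_i$ and as the identity on the others. The *dependency graph* $G$ has vertices $1,\ldots,n$, and distinct $i,j$ are adjacent if $J_i\cap J_j\neq\emptyset$. We let $\Delta\ge2$ be an upper bound on its degrees.

For $S\subset\{1,\ldots,n\}$, let
$$H_S=\sum_{i\in S}\Pi_i\qquad\text{and}\qquad V_S=\ker H_S=\bigcap_{i\in S}\ker\Pi_i .$$
Let $Q_S$ be the orthogonal projector onto $V_S$ and let $Z(S)=\tau(Q_S)=\dim V_S/\dim\mathcal H$. The *uniform state* on $V_S$ is $Q_S/\dim V_S$. Our goal is to approximate
$$Z=Z(\{1,\ldots,n\}).$$

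If the projectors are diagonal in a product basis, they are indicators of events in a product space with the uniform measure, and $Z$ is the probability that none of the events occurs. In general, $Z\cdot\dim\mathcal H$ is the number of linearly independent solutions of a quantum satisfiability problem, or the ground state degeneracy of a frustration-free Hamiltonian.

The quantum Local Lemma [AKS12] states that $Z>0$ if $\tau(\Pi_i)\le 1/(e(\Delta+1))$ for all $i$, exactly as for events. For events, a bound $c/\Delta^2$ on the probabilities also allows efficient counting and sampling [L+26]. We show that for subspaces no bound in terms of $\Delta$ alone suffices for counting, and that a bound in terms of $\Delta$ and a spectral gap suffices for both tasks.

Following Gilyén and Sattath [GS17], we say that the projectors have *uniform gap* $\gamma$, where $0<\gamma\le1$, if
$$H_S\ \succeq\ \gamma\,(I-Q_S)\qquad\text{for all } S. \tag{1.1.1}$$
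Commuting projectors have uniform gap $1$.

**(1.2) Theorem.** *Suppose that $\Pi_1,\ldots,\Pi_n$ have uniform gap $\gamma$ and that $\tau(\Pi_i)\le p$ for all $i$. Suppose further that either*
$$p\le(128\nu)^{-1/\gamma},\qquad\text{where } \nu=\Delta^2+1, \tag{1.2.1}$$
*or*
$$p\le(128\nu)^{-9/8},\qquad\text{where }\nu\text{ is the largest size of a ball of radius } 4\lceil\Delta/\sqrt\gamma\,\rceil\text{ in }G. \tag{1.2.2}$$
*Then for any $0<\epsilon<1$, a deterministic algorithm computes $Z$ within relative error $\epsilon$ from the graph $G$ and the numbers*
$$Z(C)\quad\text{with}\quad |C|=O\bigl(\nu\ln(n/\epsilon)\bigr),$$
*using $(n/\epsilon)^{O(\nu\ln\Delta)}$ operations. The implied constants are absolute.*

Suppose that each $\Pi_i$ is given by a matrix of size at most $d$ over $\mathbb Q(\sqrt{-1})$. Then Gaussian elimination finds $Z(C)$ in $d^{O(|C|)}$ operations. For fixed $\Delta,\nu$ and $d$, we thus obtain a deterministic approximation scheme that runs in time polynomial in the input size and $1/\epsilon$.

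**(1.3) Theorem.** *Under the assumptions of Theorem 1.2, with the projectors given by their matrices, a quantum algorithm prepares a state within trace distance $\epsilon$ of the uniform state on $\bigcap_{i=1}^n\ker\Pi_i$. Its running time is $(n/\epsilon)^{O(\nu\ln\Delta)}$ times a polynomial in the input size and $1/\gamma$.*

The bound on $p$ must tend to $0$ with $\gamma$.

**(1.4) Theorem.** *Fix any $0<p<1$. Consider the instances with $\Delta=4$, with $\tau(\Pi_i)\le p$ for all $i$ and with uniform gap $(p/11)^4$, in which each projector acts on two factors of dimension $\lceil1/p\rceil+1$. Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial time algorithm approximates $Z$ within a factor of $2$ on these instances.*

**(1.5) Examples: quantum $k$-SAT and lattice systems.** Let each $\mathcal H_j$ be a qubit and let each $\Pi_i$ forbid one state of $k$ qubits, so that $p=2^{-k}$. Condition (1.2.1) reads
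$$\Delta^2+1\le 2^{\gamma k-7}.$$
For any fixed gap, the degree can therefore be exponential in $k$. For commuting clauses we reach $\Delta$ of order $2^{k/2}$. At a larger constant multiple of that degree, approximate counting is NP-hard even for Boolean formulas, see [B+19] and [L+26].

Next, place the factors at points of $\mathbb Z^D$ with $D$ fixed, and let the projectors have bounded range and bounded degree. Then $\nu=O(\gamma^{-D/2})$ in (1.2.2), so Theorems 1.2 and 1.3 apply when $p\le c\,\gamma^{9D/16}$. Here $c>0$ depends only on $D$, the range and the degree.

**(1.6) Connections.** Counting under Local Lemma conditions was developed by Moitra [Moi19] and many others, see [WY24] and the references there. Barvinok [Bar25] treated arbitrary events in a product space. He showed that intersections of $e^{O(\Delta)}\ln(n/\epsilon)$ events determine $Z$ within relative error $\epsilon$ if the $i$-th event has probability below $(3\Delta)^{-3\mu_i}$, where $\Delta\ge5$ and $\mu_i$ is the smaller of its number of coordinates and its degree plus one. Liu, Wang, Yin, Zhang and Zhou [L+26] then obtained counting and sampling for classical constraints under the condition $4ep(\Delta+1)^2\le1$, see also [Ach26] and [JMP26]. For diagonal projectors, (1.2.1) is their condition with a worse constant.

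For subspaces, existence of a solution is well understood [AKS12], [S+16], [H+19]. Gilyén and Sattath [GS17] prepare *some* state in the intersection, in time polynomial in $n$ and $1/\gamma$, under the usual Local Lemma conditions. Theorem 1.4 shows that counting is hard under their hypotheses.

The closest work is by Mann and Waite [MW25]. They approximate $Z$ for commuting projectors when $p\le\bigl(e^{1+\delta}(2\Delta+1)\bigr)^{-\chi}$, where $\delta>0$ is fixed and $\chi$ is the chromatic number of $G$. For general projectors, they obtain a relative approximation by assuming a global inclusion–exclusion stability condition, and from a spectral gap they obtain an affine approximation. They list sampling as open, even for commuting projectors.

Our main new ingredient is Theorem 2.3, which derives exponential decay of inclusion–exclusion sums from the uniform gap. Its proof uses Huang's signed hypercube [Hua19], in the spirit of the degree bound of [A+21], and a trace cancellation familiar from index theory, cf. [ASS94]. The expansion in Section 4 is a version of the 2-tree expansion of [L+26], where 2-trees go back to [Alo91]. We arrange it as a linear recursion of Kirkwood–Salsburg type, cf. [GK71]. Our sampler uses the measuring and resampling operations of [GS17], organized into a reversible chain.

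## 2. The method and preliminaries

**(2.1) The method.** For a function $z$ on subsets of $\{1,\ldots,n\}$ and disjoint sets $T$ and $B$, let
$$D_z(T,B)=\sum_{U\subset T}(-1)^{|U|}z(B\cup U).$$
For events, $D_Z(T,B)$ is the probability that all events in $T$ occur and none in $B$ does. It is therefore at most $p^{|T|}$ if $T$ spans no edges.

For subspaces, inclusion–exclusion fails already for three lines in a plane, and $D_Z(T,B)$ has no such meaning. The usual local approximations to gapped ground spaces have errors that decay with distance, whereas we need decay in $|T|$.

We write $D_Z(T,B)$ as the index of an operator on the cube of subsets of $T$. The gap forces every vector in the kernel of that operator to violate, on average, at least $\gamma|T|$ of the constraints in $T$. Hence the kernel is small.

We then show that any function with small alternating sums that factorizes locally as $Z$ does is nearly proportional to $Z$, with computable ratios. Applied to $Z$ itself, this gives Theorem 1.2. Applied to the slowly changing observables of a quantum Markov chain, it gives Theorem 1.3.

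**(2.2) Conventions.** In Sections 2–5 we assume the hypotheses of Theorem 1.2. We set
$$r=2,\quad\alpha=\gamma\quad\text{in case (1.2.1)};\qquad r=4\lceil\Delta/\sqrt\gamma\,\rceil,\quad\alpha=8/9\quad\text{in case (1.2.2)}.$$
In both cases, balls of radius $r$ in $G$ have at most $\nu$ vertices. After increasing $p$ if necessary, we have
$$p\ \le\ p^\alpha=\frac1{128\nu}. \tag{2.2.1}$$
A set $T$ of vertices is *separated* if its elements are at pairwise distance at least $r$. By $N(T)$ we denote the set of vertices at distance at most $r$ from $T$.

We write $B+j$ and $B-j$ for adding and deleting an element. Besides the operator norm $\|X\|$, we use $\|X\|_1=\tau(|X|)$ and $\|X\|_2=\tau(X^*X)^{1/2}$. The commutator is denoted $[X,Y]$.

If $B$ and $C$ are disjoint and not joined by an edge, then $Q_B$ and $Q_C$ act on different factors, so
$$Q_{B\cup C}=Q_BQ_C\qquad\text{and}\qquad Z(B\cup C)=Z(B)Z(C). \tag{2.2.2}$$

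**(2.3) Theorem.** *Let $T$ be a separated set of $k\ge1$ vertices and let $B$ be disjoint from $T$. Then*
$$|D_Z(T,B)|\le(30\nu)^{-k}Z(B). \tag{2.3.1}$$
*More generally, let $X$ be a Hermitian operator with $\|X\|\le1$ and let $s=\lceil k\ln(128\nu)\rceil$. Then*
$$\Bigl|\sum_{U\subset T}(-1)^{|U|}\tau(XQ_{B\cup U})\Bigr|\ \le\ (30\nu)^{-k}Z(B)+s\sum_{U\subset T}\bigl\|[X,Q_{B\cup U}]\bigr\|_1. \tag{2.3.2}$$

We need three known facts. The first is a form of the quantum Local Lemma [AKS12].

**(2.4) Lemma.** *For $j\notin B$, we have $Z(B)-Z(B+j)\le p$ and $Z(B+j)\ge(1-2p)Z(B)$.*

*Proof.* Since $V_{B+j}$ is the kernel of $\Pi_j$ restricted to $V_B$, we have $Z(B)-Z(B+j)=\dim(\Pi_jV_B)/\dim\mathcal H\le p$.

For the second inequality we use induction on $|B|$. Let $B'$ be $B$ without the neighbors of $j$. Since $V_B\subset V_{B'}$, the formula above and (2.2.2) give
$$Z(B)-Z(B+j)\le Z(B')-Z(B'+j)\le pZ(B').$$
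By the induction hypothesis, $Z(B)\ge(1-2p)^\nu Z(B')\ge Z(B')/2$. ∎

**(2.5) Lemma** [Hua19]. *Let $|T|=k\ge1$. There is a real symmetric matrix $\Gamma$, indexed by the subsets of $T$, with $\Gamma^2=I$, whose $(U,U')$ entry is $\pm k^{-1/2}$ if $|U\triangle U'|=1$ and $0$ otherwise.*

*Proof.* Let $A_0=(0)$ and $A_k=\begin{pmatrix}A_{k-1}&I\\ I&-A_{k-1}\end{pmatrix}$. Then $A_k^2=kI$, and we take $\Gamma=k^{-1/2}A_k$. ∎

The last fact is the detectability lemma. It is used only in case (1.2.2).

**(2.6) Lemma** [AAV16]. *For every set $S$, every vector $\psi\perp V_S$ and every order of the factors,*
$$\Bigl\|\prod_{i\in S}(I-\Pi_i)\,\psi\Bigr\|^2\le\frac{\|\psi\|^2}{1+\gamma/\Delta^2}.$$

## 3. Proof of Theorem 2.3

**(3.1) Local projectors.** For $j\in T$, let $B_j$ be the set of elements of $B$ at distance at most $r/2-1$ from $j$, and let
$$Y_j=Q_{B_j}-Q_{B_j+j}.$$
In case (1.2.1), we simply have $B_j=\emptyset$ and $Y_j=\Pi_j$. In either case $Y_j$ is a projector, $\tau(Y_j)\le p$ by Lemma 2.4, and
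$$Y_j\psi=0\qquad\text{for } \psi\in V_{B+j}. \tag{3.1.1}$$

Let $B^\circ=B\setminus N(T)$. Since $T$ is separated, the set $B^\circ$ and the sets $B_j+j$, $j\in T$, are pairwise disjoint and non-adjacent. Hence $Q_{B^\circ}$ and the projectors $Y_j$ act on disjoint sets of factors.

**(3.2) Lemma.** *For $U\subset T$ and $\psi\in V_B$, we have*
$$\sum_{j\in U}\|Y_j\psi\|^2\ \ge\ \alpha\,\|(I-Q_{B\cup U})\psi\|^2 .$$

*Proof.* In case (1.2.1), the left side equals $\langle H_{B\cup U}\psi,\psi\rangle$, and we apply (1.1.1).

In case (1.2.2) we use a light cone argument as in [AAV16] and [KL18]. Assume $U\ne\emptyset$, and let $S=B\cup U$ and $h=r/4$. Let $L_a$ be the set of elements of $S$ at distance $a$ from $U$, where elements at infinite distance are put into $L_r$. Let $P_a=Q_{L_a}$. Then $P_a$ and $P_b$ commute when $|a-b|\ge2$. Define
$$E=\prod_{a\text{ even}}P_a,\qquad O=\prod_{a\text{ odd}}P_a,\qquad A=L_0\cup\dots\cup L_{2h-1}=\bigcup_{j\in U}(B_j+j).$$

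We have $EO=E\bigl(\prod_{i\in S}(I-\Pi_i)\bigr)O$ if the factors from even layers are written to the left of those from odd layers. Let $\delta=\gamma/\Delta^2$. The operator $OEO$ is the identity on $V_S$, and by Lemma 2.6 its spectrum on $V_S^\perp$ lies in $[0,(1+\delta)^{-1}]$.

Let $\mathsf T_h$ be the Chebyshev polynomial of degree $h$, and let
$$f(x)=\frac{\mathsf T_h\bigl(2(1+\delta)x-1\bigr)}{\mathsf T_h(1+2\delta)}.$$
Then $f(1)=1$ and $\mathsf T_h(1+2\delta)\ge1+2\delta h^2\ge3$. Hence $\|f(OEO)-Q_S\|\le1/3$.

Note that $P_aQ_B=Q_B$ for $a\ge1$. Suppose that $w$ is a product of projectors from $P_0,\ldots,P_b$, where $b=-1$ corresponds to $w=I$. In $EwQ_B$ and $OwQ_B$, every factor $P_a$ of $E$ or $O$ with $a\ge b+2$ commutes with $w$ and is absorbed by $Q_B$. It follows that for $0\le i\le h$,
$$(OEO)^iQ_B=(OE)^iQ_B=wQ_B,$$
where $w$ is a product of projectors from $P_0,\ldots,P_{2h-1}$. Since $Q_Aw=Q_A$, we get $Q_Af(OEO)Q_B=Q_AQ_B$, and so $\|Q_AQ_B-Q_S\|\le1/3$.

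Let $\psi'=(I-Q_S)\psi$. Then $\psi'\in V_B\cap V_S^\perp$, so
$$\|(I-Q_A)\psi\|^2=\|\psi'\|^2-\|Q_A\psi'\|^2\ge\tfrac89\|\psi'\|^2 .$$
Finally, $Q_A$ is the product of the commuting projectors $Q_{B_j+j}$, $j\in U$. Hence $I-Q_A\preceq\sum_{j\in U}(I-Q_{B_j+j})$, and $(I-Q_{B_j+j})\psi=Y_j\psi$ because $\psi\in V_B$. ∎

**(3.3) An operator on the cube.** Let $\Lambda$ be the Hilbert space with an orthonormal basis $e_U$, $U\subset T$. We write vectors of $\mathcal H\otimes\Lambda$ as $\psi=\sum_U\psi_U\otimes e_U$, and extend operators on $\mathcal H$ or on $\Lambda$ to the product. By $\operatorname{Tr}$ we denote the trace on $\mathcal H\otimes\Lambda$ divided by $\dim\mathcal H$.

Define a projector $\mathbf Q$ and an involution $\Sigma$ by
$$(\mathbf Q\psi)_U=Q_{B\cup U}\psi_U,\qquad(\Sigma\psi)_U=(-1)^{|U|}\psi_U .$$
With $\Gamma$ from Lemma 2.5, let
$$M=\mathbf Q\Gamma\mathbf Q\qquad\text{and}\qquad W=\mathbf Q-M^2=\mathbf Q\Gamma(I-\mathbf Q)\Gamma\mathbf Q .$$
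Then $\|M\|\le1$, $\Sigma M=-M\Sigma$ and $0\preceq W\preceq\mathbf Q$. Let $Y=\sum_{j\in T}Y_j$. We claim that
$$W\ \preceq\ \frac1{\alpha k}\,\mathbf QY\mathbf Q. \tag{3.3.1}$$

Let $\psi=\mathbf Q\psi$ and $\phi=\Gamma\psi$, so that
$$\phi_U=k^{-1/2}\sum_{i\in T}\pm\,\psi_{U\triangle\{i\}}\ \in\ V_B .$$
Let $j\in U$. For $i\ne j$, the set $U\triangle\{i\}$ still contains $j$, so $Y_j\psi_{U\triangle\{i\}}=0$ by (3.1.1). Hence $Y_j\phi_U=\pm k^{-1/2}Y_j\psi_{U-j}$. By Lemma 3.2,
$$\alpha\langle W\psi,\psi\rangle=\alpha\sum_U\|(I-Q_{B\cup U})\phi_U\|^2\le\frac1k\sum_U\sum_{j\in U}\|Y_j\psi_{U-j}\|^2\le\frac1k\langle Y\psi,\psi\rangle .$$
This proves (3.3.1).

**(3.4) Bounding the trace of $W^s$.** Since $\mathbf Q=Q_{B^\circ}\mathbf Q$, we can replace $Y$ in (3.3.1) by the positive semidefinite operator $YQ_{B^\circ}$. By the min-max principle, the $i$-th largest eigenvalue of $W$ is at most the $i$-th largest eigenvalue of $YQ_{B^\circ}/(\alpha k)$ on $\mathcal H\otimes\Lambda$. It is also at most $1$. Thus, for $g(x)=\min\{1,x^s\}$,
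$$\operatorname{Tr}W^s\le 2^k\,Z(B^\circ)\;\tau\Bigl(g\Bigl(\frac Y{\alpha k}\Bigr)\Bigr).$$

By (2.2.1), $s\ge\alpha k\ln(1/p)$. For $0\le x\le1$ we then have $x^s\le e^{-s(1-x)}\le p^{\alpha k(1-x)}$. Hence $g(x)\le p^{\alpha k(1-x)}$ for all $x\ge0$. Since the $Y_j$ act on disjoint sets of factors,
$$\tau\Bigl(g\Bigl(\frac Y{\alpha k}\Bigr)\Bigr)\le p^{\alpha k}\prod_{j\in T}\tau\bigl(p^{-Y_j}\bigr)\le p^{\alpha k}\prod_{j\in T}\Bigl(1+\frac{\tau(Y_j)}p\Bigr)\le(2p^\alpha)^k .$$
By Lemma 2.4 and (2.2.1), $Z(B^\circ)\le(1-2p)^{-k\nu}Z(B)\le(64/63)^kZ(B)$. Altogether,
$$\operatorname{Tr}W^s\le\Bigl(\frac4{128\nu}\cdot\frac{64}{63}\Bigr)^kZ(B)\le(30\nu)^{-k}Z(B). \tag{3.4.1}$$

**(3.5) The cancellation.** The sum on the left of (2.3.2) equals $\operatorname{Tr}(\Sigma X\mathbf Q)$. Let
$$L=M(I+W+\dots+W^{s-1}).$$
Then $\|L\|\le s$, $LM=ML$ and $\mathbf Q=W^s+ML$. We have
$$\operatorname{Tr}(\Sigma XML)=\operatorname{Tr}(M\Sigma XL)=-\operatorname{Tr}(\Sigma MXL),$$
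so $\operatorname{Tr}(\Sigma XML)=\frac12\operatorname{Tr}(\Sigma[X,M]L)$. Since $X$ commutes with $\Gamma$,
$$[X,M]=[X,\mathbf Q]\,\Gamma\mathbf Q+\mathbf Q\Gamma\,[X,\mathbf Q].$$
Therefore
$$|\operatorname{Tr}(\Sigma X\mathbf Q)|\le\operatorname{Tr}W^s+s\sum_{U\subset T}\bigl\|[X,Q_{B\cup U}]\bigr\|_1 .$$
Together with (3.4.1), this proves (2.3.2). Taking $X=I$, we get (2.3.1). ∎

## 4. Proof of Theorem 1.2

**(4.1) Deleting a few constraints.** Fix $1\le t\le n$ and let $S=\{1,\ldots,t\}$. For $R\subset S$, let $\sigma(R)$ be the least size of a connected set of vertices of $G$ containing $R\cup\{t\}$, or $\infty$ if there is none. For an integer $K\ge1$, let
$$\mathcal F=\{R\subset S:\ \sigma(R)\le K\}.$$
This family is closed under taking subsets. At most $(e\Delta)^{a-1}$ connected sets of size $a$ contain a given vertex [B+13], so
$$\#\{R:\ \sigma(R)=a\}\le2^a(e\Delta)^{a-1}. \tag{4.1.1}$$
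Growing connected sets one vertex at a time, we can list $\mathcal F$ in time $\Delta^{O(K)}n^{O(1)}$.

Let $\zeta=1+1/\nu$, so that $\zeta\le2$ and $\zeta^\nu\le e$. By Lemma 2.4,
$$0<Z(S)\le Z(S\setminus R)\le\zeta^{|R|}Z(S). \tag{4.1.2}$$

**(4.2) The expansion.** Let $R\subset S$ be non-empty, let $j=\min R$ and let $\ell\ge1$ be an integer. We build a binary tree of pairs $(T,B)$ with root $(\{j\},S\setminus R)$.

A pair is a leaf if $|T|=\ell$, or if no element of $B$ is at distance exactly $r$ from $T$. Otherwise, let $b$ be the least such element, and let the children be $(T,B-b)$ and $(T+b,B-b)$. For every function $z$,
$$D_z(T,B)=D_z(T,B-b)-D_z(T+b,B-b).$$
Consequently,
$$z(S\setminus R)=z\bigl(S\setminus(R-j)\bigr)+\sum_{\text{leaves }(T,B)}(-1)^{|T|-1}D_z(T,B). \tag{4.2.1}$$

Consider a leaf with $|T|=k$. By construction, $T$ is separated, $N(T)$ is connected, and every element deleted from $B$ on the way from the root lies in $N(T)$. So the path from the root has at most $k\nu$ steps. It is determined by the $k-1$ steps at which $T$ grows. Hence the number of leaves with $|T|=k$ is at most
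$$\binom{k\nu}{k-1}\le e^k\nu^{k-1}. \tag{4.2.2}$$

Let $R_T=(R\cup N(T))\cap S$ and $C=B\cap N(T)$. Then $B$ is the disjoint union of $C$ and $S\setminus R_T$. Since $j\in R\cap N(T)$,
$$|R_T|\le|R|-1+k\nu\qquad\text{and}\qquad\sigma(R_T)\le\sigma(R)+k\nu. \tag{4.2.3}$$
If $k<\ell$, then $C$ lies within distance $r-1$ of $T$, while $S\setminus R_T$ lies at distance at least $r+1$. In that case no edge joins $C\cup T$ to $S\setminus R_T$.

We now define numbers $F_\ell(R)$, meant to approximate $Z(S\setminus R)/Z(S)$. Let $F_\ell(\emptyset)=1$ and
$$F_\ell(R)=F_\ell(R-j)+\sum_{\substack{\text{leaves }(T,B)\\ |T|<\ell}}(-1)^{|T|-1}D_Z(T,C)\,F_{\ell-|T|}(R_T). \tag{4.2.4}$$

**(4.3) Proposition.** *Let $\eta\ge0$, and let $z$ be a real function on the sets $S\setminus R$, $R\in\mathcal F$. Suppose that for every $R\in\mathcal F$, with $B=S\setminus R$, we have*

1. *$|z(B)|\le Z(B)$;*
2. *$|z(B\cup C)-Z(C)z(B)|\le\eta Z(S)$ for every $C\subset R$ not joined to $B$ by an edge;*
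3. *$|D_z(T,B)|\le(30\nu)^{-|T|}Z(B)+\eta Z(S)$ for every non-empty separated $T\subset R$.*

*Let $\varphi_\ell=2^{-\ell}+2(2e\nu)^\ell\eta$. Then, whenever $\ell\ge1$ and $\sigma(R)+\nu\ell\le K$,*
$$\bigl|z(S\setminus R)-F_\ell(R)z(S)\bigr|\le\zeta^{|R|}\varphi_\ell\,Z(S).$$

*Proof.* We use induction on $\ell$ and, for a given $\ell$, on $|R|$. The case $R=\emptyset$ is trivial. For $R\neq\emptyset$, we subtract $z(S)$ times (4.2.4) from (4.2.1) and bound the resulting terms in units of $Z(S)$. By (4.2.3), all sets involved lie in the domain of $z$, and the induction hypothesis applies to $R_T$ with $\ell-k$ in place of $\ell$ when $k<\ell$.

The first terms contribute at most $\zeta^{|R|-1}\varphi_\ell$.

Consider a leaf with $|T|=k<\ell$. Applying (2) to $S\setminus R_T$ and each of the sets $C\cup U$, $U\subset T$, we get
$$\bigl|D_z(T,B)-D_Z(T,C)\,z(S\setminus R_T)\bigr|\le2^k\eta Z(S).$$
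By (2.3.1), $|D_Z(T,C)|\le(30\nu)^{-k}$. By the induction hypothesis and (4.2.3), the leaf contributes at most
$$(30\nu)^{-k}\,\zeta^{|R|-1}e^k\varphi_{\ell-k}+2^k\eta .$$
A leaf with $k=\ell$ obeys the same bound, by (3), (4.1.2), (4.2.3) and $\varphi_0\ge1$.

By (4.2.2) and $e^2/30<1/4$, all leaves together contribute at most
$$\frac{\zeta^{|R|-1}}\nu\Bigl(\sum_{k=1}^\ell4^{-k}\varphi_{\ell-k}+\eta\sum_{k=1}^\ell(2e\nu)^k\Bigr).$$
The first term in the parentheses is at most $2^{-\ell}+\frac23(2e\nu)^\ell\eta$, and the second is at most $\frac43(2e\nu)^\ell\eta$. Their sum is at most $\varphi_\ell$. The total error is therefore at most $\zeta^{|R|-1}(1+1/\nu)\varphi_\ell=\zeta^{|R|}\varphi_\ell$. ∎

**(4.4) The algorithm.** Let $\ell=\lceil\log_2(8n/\epsilon)\rceil$ and $K=(\nu+1)\ell$. By (2.2.2) and (2.3.1), the function $z=Z$ satisfies the hypotheses of Proposition 4.3 with $\eta=0$. Hence
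$$\Bigl|\frac{Z(S-t)}{Z(S)}-F_\ell(\{t\})\Bigr|\le2^{1-\ell}\le\frac\epsilon{4n}.$$
These ratios are at least $1$, and their product over $t=1,\ldots,n$ is $1/Z$. The reciprocal of the product of the $n$ approximations is thus within relative error $\epsilon$ of $Z$.

For each $t$, we evaluate (4.2.4) at most $\ell|\mathcal F|$ times, storing the results. Each tree has depth at most $\nu\ell$, and each leaf uses at most $2^\ell$ values of $Z$ on sets of size at most $\nu\ell$. This takes $n^{O(1)}\Delta^{O(K)}$ operations. The numbers $F_a(R)$ have denominators dividing $(\dim\mathcal H)^a$, so their bit lengths are polynomial. ∎

## 5. Proof of Theorem 1.3

We start with the uniform state on $\mathcal H$ and add the constraints one at a time. At stage $t$, with $S=\{1,\ldots,t\}$, we must turn the uniform state on $V_{S-t}$ into the uniform state on $V_S$.

We keep the notation of Section 4, with $K=(\nu+1)\ell$ for an integer $\ell$ chosen below. We write $Q^R=Q_{S\setminus R}$ and $Z^R=Z(S\setminus R)$.

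**(5.1) The chain.** Let $\theta=1/(48\Delta)$ and $w(R)=\theta^{\sigma(R)}$. Then $w(\emptyset)=w(\{t\})=\theta$, and by (4.1.1),
$$\sum_{R\in\mathcal F}4^{\sigma(R)}w(R)\le8\theta\sum_{a\ge0}(8e\Delta\theta)^a\le16\theta. \tag{5.1.1}$$

The chain holds a classical label $R\in\mathcal F$ and a quantum state supported on $V_{S\setminus R}$. It has moves of two kinds.

- *Exchange*, one move for each pair $R'\subsetneq R$ in $\mathcal F$. If the label is $R$, perform the projective measurement $\{Q^{R'},I-Q^{R'}\}$, and on the first outcome change the label to $R'$. If the label is $R'$, change it to $R$ with probability $w(R)/w(R')$. For other labels do nothing.
- *Refresh*, a single move. If the label is $R$, replace every factor outside $\bigcup_{i\in S\setminus R}J_i$ by a fresh copy in the uniform state.

One step of the chain does nothing with probability $1/2$, and otherwise makes a uniformly random move. There are at most $|\mathcal F|^2$ moves.

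Let $\rho_R$ be the state of the chain with label $R$ and the uniform state on $V_{S\setminus R}$. Let $\pi$ be the mixture of the states $\rho_R$ with probabilities proportional to $w(R)Z^R$. The chain need not be ergodic. We prove convergence to $\pi$ only from the initial states that we need.

**(5.2) Reversibility.** An *observable* is a family $X=(X_R)_{R\in\mathcal F}$ of Hermitian operators with $X_R=Q^RX_RQ^R$. Its expectation in $\rho_R$ is $\rho_R(X)=\tau(X_R)/Z^R$. We call $X$ a *test* if $\|X_R\|\le1$ for all $R$. The trace norm of a difference of two states is the largest difference of their expectations over all tests.

Let $\mathbf 1=(Q^R)_{R\in\mathcal F}$, and define
$$\langle X,X'\rangle=\frac1{Z(S)}\sum_{R\in\mathcal F}w(R)\,\tau(X_RX'_R).$$
Then $\pi(X)=\langle\mathbf 1,X\rangle/\langle\mathbf 1,\mathbf 1\rangle$. By (4.1.2) and (5.1.1),
$$\theta\le\langle\mathbf 1,\mathbf 1\rangle\le16\theta\le1. \tag{5.2.1}$$

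Each move acts on observables by a linear map $\mathcal M$. For an exchange, let $P=Q^{R'}$, $\bar P=Q^R-P$ and $a=w(R)/w(R')$. Then
$$(\mathcal MX)_R=X_{R'}+\bar PX_R\bar P,\qquad(\mathcal MX)_{R'}=(1-a)X_{R'}+aPX_RP,$$
and the other components are unchanged. The terms of $Z(S)\langle X',\mathcal MX\rangle$ that mix the two labels are
$$w(R)\bigl(\tau(X'_RX_{R'})+\tau(X'_{R'}X_R)\bigr).$$
These and the remaining terms are symmetric in $X$ and $X'$, so $\mathcal M$ is self-adjoint. Splitting $X_R$ into blocks with respect to $P$ and $\bar P$, we obtain
$$\langle X,X-\mathcal MX\rangle=\frac{w(R)}{Z(S)}\Bigl(\|PX_RP-X_{R'}\|_2^2+\|[X_R,P]\|_2^2\Bigr). \tag{5.2.2}$$

For the refresh, $(\mathcal MX)_R=\mathbb E_RX_R$, where $\mathbb E_R$ is the normalized partial trace over the replaced factors. This map is an orthogonal projection, so
$$\langle X,X-\mathcal MX\rangle=\sum_{R\in\mathcal F}\frac{w(R)}{Z(S)}\|X_R-\mathbb E_RX_R\|_2^2. \tag{5.2.3}$$

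Every $\mathcal M$ preserves positivity and fixes $\mathbf 1$. So it maps tests to tests, and its eigenvalues lie in $[-1,1]$. The map $\mathcal P$ of one step is therefore self-adjoint with eigenvalues in $[0,1]$, and $\pi$ is stationary.

**(5.3) Lemma.** *There is $N=\Delta^{O(K)}$ such that after $N$ steps started from $\rho_\emptyset$ or from $\rho_{\{t\}}$, the state of the chain is within $40\cdot2^{-\ell}$ of $\pi$ in trace norm.*

*Proof.* Let $X^0$ be a test and let $X=\mathcal P^NX^0$, which is also a test. Since $\pi(X)=\pi(X^0)$, we must compare $\rho_\emptyset(X)$ and $\rho_{\{t\}}(X)$ with $\pi(X)$.

Since $\lambda^{2N}(1-\lambda)\le1/(2N)$ on $[0,1]$ and $\langle X^0,X^0\rangle\le1$, we have $\langle X,X-\mathcal PX\rangle\le1/(2N)$. Hence each of the non-negative quantities (5.2.2) and (5.2.3) is at most $|\mathcal F|^2/N$.

An operator $A=Q^RAQ^R$ satisfies $\|A\|_1\le\sqrt{Z^R}\,\|A\|_2$, and $Z^R\le2^KZ(S)$. Let $\delta=|\mathcal F|\sqrt{(2/\theta)^K/N}$. We conclude that for all $R'\subset R\in\mathcal F$, each of the norms
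$$\|Q^{R'}X_RQ^{R'}-X_{R'}\|_1,\qquad\|[X_R,Q^{R'}]\|_1,\qquad\|X_R-\mathbb E_RX_R\|_1 \tag{5.3.1}$$
is at most $\delta Z(S)$.

We check the hypotheses of Proposition 4.3 for $z(S\setminus R)=\tau(X_R)$. Condition (1) holds because $X$ is a test. Let $B=S\setminus R$. By the first bound in (5.3.1),
$$|z(B\cup C)-\tau(X_RQ_{B\cup C})|\le\delta Z(S)\qquad\text{for all }C\subset R. \tag{5.3.2}$$

If no edge joins $C$ to $B$, then $X_RQ_{B\cup C}=X_RQ_C$, and $Q_C$ acts only on factors that are refreshed at label $R$. Hence $\tau\bigl((\mathbb E_RX_R)Q_C\bigr)=z(B)Z(C)$. By (5.3.2) and the third bound in (5.3.1), condition (2) holds for any $\eta\ge2\delta$.

For condition (3), we apply (2.3.2) to $X_R$ and use (5.3.2) and the second bound in (5.3.1). Since $|T|\le K$, all three conditions hold with
$$\eta=2^K\bigl(2+K\ln(128\nu)\bigr)\delta .$$
We choose $N=\Delta^{O(K)}$ so large that $2(2e\nu)^\ell\eta\le2^{-\ell}$.

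Let $c=z(S)/Z(S)=\rho_\emptyset(X)$, so $|c|\le1$. If $\sigma(R)\le\ell$, then Proposition 4.3, applied to both $z$ and $Z$, gives
$$|z(S\setminus R)-cZ^R|\le3\cdot2^{\sigma(R)-\ell}Z(S).$$
If $\sigma(R)>\ell$, the left side is at most $2Z^R\le2\cdot2^{\sigma(R)}Z(S)$. In both cases,
$$|\tau(X_R)-cZ^R|\le2^{1-\ell}\,4^{\sigma(R)}Z(S).$$
Taking $R=\{t\}$ gives $|\rho_{\{t\}}(X)-c|\le8\cdot2^{-\ell}$. Summing with the weights $w(R)$ and using (5.1.1) and (5.2.1) gives $|\pi(X)-c|\le32\cdot2^{-\ell}$. ∎

**(5.4) The algorithm.** Stage $t$ starts with the label $\{t\}$ and runs the chain in rounds of $N$ steps. It stops when the label at the end of a round is $\emptyset$, or after $16\ell$ rounds.

Write $\pi=\beta\rho_\emptyset+(1-\beta)\pi'$, where $\pi'$ has only non-empty labels. By (5.2.1), $\beta\ge1/16$. Since the label $\{t\}$ is at least as likely as $\emptyset$, we also have $\beta\le1/2$. By stationarity of $\pi$ and Lemma 5.3, a round started from $\pi'$ also ends within $40\cdot2^{-\ell}$ of $\pi$.

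Compare the stage with the ideal process in which the input is $\rho_{\{t\}}$ and every round ends exactly in $\pi$. In that process, every round after the first starts from $\pi'$, and the output is $\rho_\emptyset$ except with probability at most $(15/16)^{16\ell}\le e^{-\ell}$. Quantum channels do not increase trace distance, so the errors of the rounds and of the stages add up. The total error is $O(n\ell2^{-\ell})$, which is at most $\epsilon/2$ for a suitable $\ell=O(\ln(n/\epsilon))$.

It remains to implement the measurements. The operator $H_B$ has norm at most $n$ and no eigenvalues in $(0,\gamma)$. Hence phase estimation followed by uncomputation, or the method of [G+19], implements $\{Q_B,I-Q_B\}$ within error $\epsilon'$ in time polynomial in the input size, $1/\gamma$ and $1/\epsilon'$. There are at most $16n\ell N$ steps, and we implement each within error $\epsilon'=\epsilon/(32n\ell N)$. ∎

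## 6. Proof of Theorem 1.4

**(6.1) The hard-core model.** For a graph $F$, let $I_F(\lambda)=\sum_A\lambda^{|A|}$, where $A$ ranges over the independent sets of $F$. Sly and Sun [SS14] proved the following. If $L\ge3$ and
$$\lambda>\lambda_c(L)=\frac{(L-1)^{L-1}}{(L-2)^L},$$
then $I_F(\lambda)$ has no fully polynomial randomized approximation scheme on $L$-regular graphs, unless $\mathrm{NP}=\mathrm{RP}$. Passing to disjoint copies of $F$ shows that approximation within a factor of $2$ is equally hard. We take
$$q=\lceil1/p\rceil,\qquad L=4q+3\le11/p,\qquad\lambda=\sum_{s=1}^Lq^{-s}.$$
Then $\lambda\ge1/q>4/(L-2)\ge\lambda_c(L)$.

**(6.2) The construction.** Given an $L$-regular graph $F$ with $v$ vertices, we replace each vertex by a path of $L$ sites, one site for each incident edge. Each site carries the space $\mathbb C^{q+1}$, whose basis consists of $q$ *letters* $|1\rangle,\ldots,|q\rangle$ and a *particle* $|*\rangle$. We use two kinds of projectors.

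- For consecutive sites of a path, a *hopping* projector onto the span of the vectors $|*,a\rangle-|a,*\rangle$, $a=1,\ldots,q$.
- For the two sites that correspond to an edge of $F$, a *collision* projector onto $|*,*\rangle$.

Every site is used by at most three projectors, so we can take $\Delta=4$. Also, $\tau(\Pi_i)\le q/(q+1)^2\le p$.

We view a vector as a function of configurations of letters and particles. The hopping projectors annihilate it if and only if it is invariant under exchanging a particle with an adjacent letter. On one path, an equivalence class under these exchanges is determined by the word that the letters form. So there are $q^{L-s}$ classes with $s$ particles.

The collision projectors annihilate such a function if and only if it vanishes on every class in which the paths of two adjacent vertices of $F$ both contain a particle. Hence
$$\dim\bigcap_i\ker\Pi_i=q^{Lv}\,I_F(\lambda).$$

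**(6.3) The uniform gap.** Let $S$ be any set of these projectors. The hopping projectors in $S$ divide the paths into segments. Fixing the word in each segment defines a subspace invariant under $H_S$, and $\mathcal H$ is the orthogonal sum of these subspaces. Each of them is a tensor product, over the segments, of spaces of functions of the particle positions.

On a segment with $L'\ge2$ sites, the sum of the hopping projectors is the ferromagnetic Heisenberg chain, restricted to a fixed number of particles. Its kernel consists of the constant functions. Its other eigenvalues are at least $1-\cos(\pi/L')\ge2L^{-2}$, see [KN97].

Suppose first that no collision projector in $S$ joins two segments that both contain particles. Then the collision projectors in $S$ vanish on the subspace, and the non-zero eigenvalues of $H_S$ there are at least $2L^{-2}$.

Otherwise, let $\Pi$ be such a projector. On the product of the spaces of its two segments, let $P$ project onto the constant unit vector $\phi$. Then $\|\Pi\phi\|^2\ge L^{-2}$. Any two projectors satisfy $\|P+P'\|\le1+\|P'P\|$. Taking $P'=I-\Pi$, we get
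$$I-P+\Pi\ \succeq\ \bigl(1-\sqrt{1-L^{-2}}\bigr)I\ \succeq\ \tfrac12L^{-2}I .$$
Hence $H_S\succeq2L^{-2}(I-P+\Pi)\succeq L^{-4}I$ on the subspace.

Thus the instance has uniform gap $L^{-4}\ge(p/11)^4$, and Theorem 1.4 follows from Sections 6.1 and 6.2. ∎

## 7. Concluding remarks

**(7.1) Without a gap, small intersections do not determine $Z$.** This needs no complexity assumption, and it happens for $\Delta=2$ and arbitrarily small $p$.

Put the hopping projectors of Section 6.2 on a cycle of $L\ge3$ sites, with $L$ now unrelated to $q$. The common kernel has dimension at least $q^L+1+q^{L-1}/L$. Now replace the vectors on one edge by $|*,a\rangle-\omega|a,*\rangle$, where $|\omega|=1$ and $\omega$ is not a root of unity. In any class containing both particles and letters, moving particles clockwise eventually repeats a configuration with a non-trivial phase. So the dimension drops to $q^L+1$.

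On any proper subset of the edges, the phase can be removed by unitaries acting on single sites. Taking $2qL$ disjoint copies of each cycle, we obtain two instances with $n=2qL^2$ whose values of $Z$ differ by a factor of at least $2$, although all their values $Z(C)$ with $|C|<L$ agree.

**(7.2) Optimality.** We have not determined the best dependence on $\gamma$. For fixed $\Delta$ and arbitrary graphs, condition (1.2.2) holds when $p\le e^{-C/\sqrt\gamma}$ with $C=C(\Delta)$, whereas Theorem 1.4 gives hardness only for $p\ge11\gamma^{1/4}$. For fixed $\gamma<1$, we do not know whether $\Delta^{-2/\gamma}$ in (1.2.1) can be improved to $c(\gamma)\Delta^{-2}$. We also do not know whether a gap for the full sum $\Pi_1+\dots+\Pi_n$ can replace the uniform gap.
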